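\documentclass[aps,prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\,{\rm GeV}}
\def\pls{\partial\!\!\!/}
\def\ns{n\!\!\!/}

\begin{document}

\title{Two-sided limits on Lorentz-violating dimension-5 neutrino operators\\ from the stability of protons and nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A CPT-odd dimension-5 operator gives neutrinos and antineutrinos the velocities $1\pm2\tilde\alpha E_\nu$. One of the two is subluminal and stable, so a cosmic neutrino of unknown lepton number does not bound $\tilde\alpha$ by surviving. We compute the emission of neutrino pairs by protons and nuclei, which occurs for either sign of $\tilde\alpha$. We obtain a lower bound on the rate that holds close to threshold and does not depend on how the weak vertex is completed. With standard hadron dispersion, cosmic-ray protons of 3 EeV give $|\tilde\alpha|<7.2\times10^{-29}\GeV^{-1}$, almost six orders of magnitude below the two-sided limit from electron stability. The most energetic showers give $2.7\times10^{-28}\GeV^{-1}$ for any primary up to iron. We also improve the limits on subluminal dimension-4 and dimension-6 operators.
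\end{abstract}
\maketitle

This letter determines how large the slope of the neutrino velocity can be in the extended Myers-Pospelov model \cite{MP} of Almeida, Anacleto, Brito and Passos \cite{AABP}. The neutrino sector of that model, together with the standard neutral current, is described by
\be\label{L}
{\cal L}=\bar\psi(i\pls-m_\nu)\psi+\tilde g\,\bar\psi\,\ns\gamma_5\hat D\psi-\sqrt2\,G_F\,\bar\psi_L\gamma^\mu\psi_L\,J_\mu ,\qquad \hat D=(n\cdot\partial)^2-n^2\partial^2 .
\ee
Here $\tilde g=\eta/M_*$, $M_*$ is the scale of new physics, $n^\mu$ is a constant background, and $J_\mu=\sum_q\bar q\gamma_\mu(T_3-2e_q\sin^2\theta_W-T_3\gamma_5)q$. For $n^\mu=(n_0,\vec0)$ the slope is $\tilde\alpha=\tilde g n_0^3$, and we write $a=|\tilde\alpha|$. Throughout, we assume that energy and momentum are conserved and that hadrons have their usual dispersion relations. Ref.~\cite{AABP} fitted $\tilde\alpha\sim6\times10^{-7}\GeV^{-1}$ to the OPERA anomaly, since withdrawn \cite{OPERA}, and estimated $\eta\sim10^{-4}$ for $M_*\sim10^{19}$ GeV.

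Most later limits use the decay of superluminal neutrinos \cite{CG,Stecker,Carmona23}. The event KM3-230213A gives in this way $1/(2a)>1.1\times10^{30}$ GeV \cite{Satunin} (see also \cite{Carmona26}), but only if that particle belonged to the superluminal species, which is not known. The strongest direct limit we know that is free of this assumption is due to Bustamante, Carmona, Cort\'es, Gkioni and Reyes \cite{BCCGR}. They computed $e\to e\nu\bar\nu$ far above threshold, and their result for PeV electrons corresponds to $a\lesssim5.7\times10^{-23}\GeV^{-1}$. They also remarked that cosmic-ray protons should suffer larger losses. The idea that a fast proton can become unstable is older \cite{Chodos,ColemanGlashow}, and $p\to ne^+\nu$ was used for order-of-magnitude limits on CPT-even neutrino coefficients in \cite{Altschul,DKM}. Our contribution is the pair-emission rate of a massive composite particle, including the threshold region and coherent emission by nuclei, and the limits that follow from it.

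We begin with the dispersion relation. For a time-like background $\hat D=n_0^2\nabla^2$, so no higher time derivatives appear. Neglecting $m_\nu$, the left-handed field has the Hamiltonian $-\vec\sigma\cdot\vec k-\tilde\alpha k^2$, with $k=|\vec k|$. Its eigenvectors are the ordinary helicity spinors, and the neutrino and antineutrino have energies $k-\tilde\alpha k^2$ and $k+\tilde\alpha k^2$. For either sign of $\tilde\alpha$ there is therefore a slow and a fast species,
\be\label{disp}
\omega_{s}=k-ak^2,\qquad \omega_{f}=k+ak^2,\qquad v=1\mp2ak .
\ee
We use these expressions only for $ak\ll1$.

The slow species cannot decay unless some other particle is slower still. Indeed, each decay product would have $k_i<k$ and $\omega_i\ge k_i(1-ak_i)$, so that $\sum\omega_i>(1-ak)\sum k_i\ge\omega_s(k)$. This is why the limit from KM3-230213A is conditional.

The same species makes hadrons unstable. Consider $h(P)\to h(P')\,\nu\bar\nu$ for a hadron of mass $M$ and energy $E\gg M$. The pair has four-momentum $q=P-P'$, and from now on $k=|\vec q\,|=xE$. We work to leading order in the opening angles, as in \cite{Carmona23}. If $P'_\perp$ is the recoil momentum transverse to $\vec P$, then
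\be\label{Q}
Q^2\equiv-q^2=\frac{P_\perp'^2+x^2M^2}{1-x}\ \ge\ Q_0^2\equiv\frac{x^2M^2}{1-x},\qquad
\frac{d^3P'}{(2\pi)^32E'}=\frac{dx\,dQ^2}{16\pi^2}.
\ee
Let the slow particle carry a fraction $z$ of $\vec q$ and a momentum $p_\perp$ transverse to $\vec q$, and put $s=p_\perp^2/[z(1-z)]$. Eq.~(\ref{disp}) gives $q^0-k=s/2k-ak^2[z^2-(1-z)^2]$. Multiplying by $2k$,
\be\label{s}
s=\mu^2(2z-1)-Q^2,\qquad \mu^2\equiv2ak^3 .
\ee
The channel is open when $Q_0^2<\mu^2$, that is, when $2aE^3x(1-x)>M^2$. This first happens at $x=1/2$, for
\be\label{thr}
E_{\rm th}^3=2M^2/a ,
\ee
in agreement with the electron threshold of \cite{BCCGR}.

An open channel gives a limit only if it is fast enough, so we turn to the rate. For one neutrino flavor,
\be\label{Gamma}
\Gamma=\frac{G_F^2}{E}\int\frac{dx\,dQ^2}{16\pi^2}\,H_{\mu\nu}\rho^{\mu\nu},\qquad
\rho^{\mu\nu}=\int\prod_{i=1,2}\frac{d^3k_i}{(2\pi)^32|\vec k_i|}\,(2\pi)^4\delta^4(q-k_1-k_2)\,j^\mu j^{\nu*}.
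\ee
Here $H_{\mu\nu}=\langle J_\mu\rangle\langle J_\nu\rangle^*$ is averaged over initial and summed over final spins, and $j^\mu=\bar u_L\gamma^\mu v_L$, with spinors normalized to $2|\vec k_i|$.

Rates of this kind are known to depend on Lorentz-violating corrections to the vertex \cite{BL}. Making $\hat D$ gauge covariant, or adding other dimension-5 vertices with coefficients of order $a$, changes the components of $j^\mu$ by $O(ak^2)$. With the third axis along $\vec q$, this is as large as $j^0-j^3$. The components transverse to $\vec q$, however, are of order $\mu$, and change only by a fraction $O(\sqrt{ak})$.

We can isolate the transverse components with the helicity decomposition familiar from the equivalent-photon method \cite{Budnev}. The matrix $\rho^{\mu\nu}$ is positive semidefinite and invariant under rotations about $\vec q$. It therefore splits into positive semidefinite blocks of helicity $+1$, $-1$ and $0$, the last acting in the $(0,3)$ plane. Since $H_{\mu\nu}$ is also positive semidefinite, each block gives a non-negative contribution to $\Gamma$. Dropping the helicity-0 block leaves a lower bound that is the same for all these vertices.

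For the polarizations $\epsilon_\pm=(0,1,\pm i,0)/\sqrt2$ the spinors give
\be
|\epsilon_\pm\cdot j|^2=2|\vec k_1||\vec k_2|(1\pm\cos\theta_1)(1\mp\cos\theta_2),
\ee
up to the labeling of the two helicities, where the angles are measured from $\vec q$. At small angles the two values are $2sz^2$ and $2s(1-z)^2$, and the phase space in (\ref{Gamma}) reduces to $dz/8\pi$. Let $\delta=1-Q^2/\mu^2$. By (\ref{s}), $s\ge0$ means $1-z\le\delta/2$, and the two transverse eigenvalues of $\rho^{\mu\nu}$ are
\begin{align}
\rho_>&=\frac1{4\pi}\int_0^1dz\,z^2\big[\mu^2(2z-1)-Q^2\big]_+=\frac{\mu^2\delta^2(24-8\delta+\delta^2)}{384\pi},\label{rhoL}\\
\rho_<&=\frac1{4\pi}\int_0^1dz\,(1-z)^2\big[\mu^2(2z-1)-Q^2\big]_+=\frac{\mu^2\delta^4}{384\pi},
\end{align}
where $[y]_+=\max(y,0)$. The integral form shows that $\rho_>$ grows with $\mu^2$ at fixed $Q^2$. Denoting the transverse components of $H_{\mu\nu}$ by $H_\pm$, we arrive at
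\be\label{master}
\Gamma\ \ge\ \frac{G_F^2}{16\pi^2E}\int dx\int_{Q_0^2}^{\mu^2}dQ^2\,\big(H_\pm\,\rho_>+H_\mp\,\rho_<\big),
\ee
where $x$ runs over the region $Q_0^2<\mu^2$. The sign of $\tilde\alpha$ only decides which of $H_\pm$ multiplies $\rho_>$. We shall bound both.

For a proton, $M=m$, the matrix element of the current is
\be
\langle J^\mu\rangle=\bar u(P')\Big[F_1\gamma^\mu-\frac{iF_2}{2m}\sigma^{\mu\nu}q_\nu-G_A\gamma^\mu\gamma_5+G_P\,q^\mu\gamma_5\Big]u(P).
\ee
Because $q$ is space-like, these are the form factors of ordinary elastic neutrino scattering. With $G_M=F_1+F_2$ and $\tau=Q^2/4m^2$, the standard trace \cite{LS} is
\be
H^{\mu\nu}=-\big[Q^2G_M^2+(Q^2+4m^2)G_A^2\big]g^{\mu\nu}+4\big(F_1^2+\tau F_2^2+G_A^2\big)P^\mu P^\nu+4iG_MG_A\,\varepsilon^{\mu\nu\alpha\beta}P_\alpha q_\beta ,
\ee
apart from terms containing $q^\mu$ or $q^\nu$, which vanish against $\epsilon_\pm$. Define
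\be\label{t}
R=\frac{2-x}{x},\qquad t=\frac{P_\perp'^2}{x^2}=M^2\Big(\frac{Q^2}{Q_0^2}-1\Big),
\ee
so that $t$ is the square of the component of $\vec P$ transverse to $\vec q$. Then $|\epsilon_\pm\cdot P|^2=t/2$ and $Q^2+4m^2=R^2Q^2-4t$. Using $2P\cdot q=-Q^2$ we also have $(P^0q^3-P^3q^0)^2=Q^4/4+(m^2+t)Q^2=R^2Q^4/4$. It follows that
\be\label{H}
H_\pm=Q^2\,(G_M\pm RG_A)^2+2t\,\big(F_1^2+\tau F_2^2-G_A^2\big).
\ee

The normalization can be checked on a massless, point-like, left-handed parent, for which $F_1=G_A=1/2$ and $F_2=0$. Let $\zeta$ be the neutrino's share of $\vec q$, and let $D=[\mu^2(2z-1)/x]_+$. The right side of (\ref{master}) becomes
\be
\frac{G_F^2}{384\pi^3E}\int x\,dx\,d\zeta\;D^3\,\big[\zeta^2+(1-\zeta)^2(1-x)^2\big].
\ee
The full rate for these couplings, Eq.~(B17) of \cite{BCCGR}, is the same expression with the bracket replaced by $[\zeta+(1-\zeta)(1-x)]^2$. The difference is non-negative, as it must be.

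We now show that the proton decays quickly just above threshold. Suppose that
\be\label{hyp}
aE^3\ge2.2\,m^2 ,
\ee
which holds once $E$ exceeds $E_{\rm th}$ by $3.3\%$. Then $\mu^2\ge\bar\mu^2\equiv4.4\,m^2x^3$. We keep only the window
\be\label{win}
0.45\le x\le0.55,\qquad Q_0^2\le Q^2\le\bar\mu^2 ,
\ee
in which $0.368\,m^2\le Q^2\le0.733\,m^2$, $R\ge2.636$ and $t\le0.1\,m^2$.

The form factors are measured at these momentum transfers. The usual dipole fits \cite{FF}, without strange quarks, give $G_M\simeq1.05\,(1+Q^2/0.71\GeV^2)^{-2}$ and $G_A\simeq0.64\,(1+Q^2/1.06\GeV^2)^{-2}$ for the neutral current. In the window this means $G_A>0.24$ and $G_M/G_A<1.35$. We use only the weaker conditions $G_A\ge0.2$ and $0\le G_M\le1.6\,G_A$. Eq.~(\ref{H}) then gives
\be
H_\pm\ge\big[0.368\,(2.636-1.6)^2-0.2\big]\,m^2G_A^2>7\times10^{-3}\,m^2 .
\ee
By monotonicity we may evaluate $\rho_>$ at $\bar\mu^2$, which is at least $0.4\,m^2$. The variable $\delta$ then runs from zero to $1-[4.4\,x(1-x)]^{-1}$, a number between $0.08$ and $0.1$. Hence $24-8\delta+\delta^2>23$ and
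\be
\int dQ^2\,\rho_>\ \ge\ (0.4\,m^2)^2\,\frac{23}{384\pi}\,\frac{(0.08)^3}{3}>5\times10^{-7}\,m^4 .
\ee
Inserting both estimates in (\ref{master}), with $\Delta x=0.1$, we find for either sign of $\tilde\alpha$
\be\label{rate}
\Gamma>\frac{2\times10^{-22}\GeV^2}{E},\qquad c/\Gamma<0.1\ {\rm pc}\,\Big(\frac{E}{3\ {\rm EeV}}\Big).
\ee
Each such decay removes at least $45\%$ of the energy.

Cosmic rays at EeV energies travel many kiloparsecs at the least, so no proton satisfying (\ref{hyp}) reaches the Earth. Yet fits to the depth of shower maximum find a substantial proton component at and above 3 EeV \cite{AugerComp}, near the energy where the composition is lightest \cite{Auger26}. The arrival of protons of energy $E_p$ thus requires
\be\label{main}
|\tilde\alpha|<\frac{2.2\,m^2}{E_p^3}=7.2\times10^{-29}\GeV^{-1}\Big(\frac{3\ {\rm EeV}}{E_p}\Big)^3 .
\ee
This is our main result. Slopes too large to satisfy $aE_p\ll1$ are excluded by the same argument applied to protons of lower energy.

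Eq.~(\ref{main}) is $8\times10^5$ times stronger than the limit of \cite{BCCGR}. That limit includes a safety factor of ten in energy, and would remain about 800 times weaker without it. Ours is a survival bound, to which we attach no confidence level. Lowering the energy scale by its $14\%$ systematic uncertainty \cite{AugerCat} would weaken it by a factor $1.6$. If $\tilde\alpha$ is a Hermitian matrix in flavor space, (\ref{main}) holds for each eigenvalue, because we used one flavor and the neutral current is the same in every basis. In particular it bounds the trace, to which oscillations are blind.

Identifying protons relies on models of air showers, so we next derive a limit that does not need them. A nucleus with $2\le A\le56$ emits pairs coherently \cite{Freedman} through its weak charge $Q_W=N-(1-4\sin^2\theta_W)Z\ge A/4$. The diagonal matrix element of the current, averaged over spin in the Breit frame, is $-\frac12Q_WF(Q)(P+P')^\mu$, where $F$ is the monopole form factor. By the Cauchy-Schwarz inequality the spin-averaged square is at least the square of this average. For any nuclear spin, therefore,
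\be
H_\pm\ge\tfrac12\,Q_W^2F^2\,t .
\ee
Our only nuclear input is that the weak-charge density, which is dominated by the neutrons, has one sign and an rms radius $r\le4$ fm. Since $\sin y/y\ge1-y^2/6$, this gives $F\ge1-Q^2r^2/6>0.3$ for $Q\le0.1$ GeV.

Showers with $E\ge160$ EeV have been recorded by both large observatories \cite{AugerCat,TA}. Such a nucleus has a Lorentz factor $\gamma\ge56\gamma_0/A$, with $\gamma_0=3\times10^9$. Suppose that $a\ge2.7\times10^{-28}\GeV^{-1}$. Put $\kappa=xM$ and keep the window
\be
0.085\GeV\le\kappa\le0.090\GeV,\qquad1.10\,\kappa^2\le Q^2\le1.15\,\kappa^2 ,
\ee
whose area in $(x,Q^2)$ exceeds $1.8\times10^{-6}\GeV^3/M$. In it $Q<0.1$ GeV and $x\le0.048$, so (\ref{t}) gives $t\ge0.047M^2$ and $H_\pm>2\times10^{-3}Q_W^2M^2$. Moreover $\mu^2=2a\gamma^3\kappa^3\ge1.23\,\kappa^2(\gamma/\gamma_0)^3$, so $\delta\ge0.065$. Since $24-8\delta+\delta^2\ge17$, Eq.~(\ref{rhoL}) gives $\rho_>>5\times10^{-7}(\gamma/\gamma_0)^3\GeV^2$. From (\ref{master}),
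\be
\Gamma>1.5\times10^{-27}\GeV\;\frac{Q_W^2\gamma^2}{\gamma_0^3}>\frac{c}{70\ {\rm pc}},
\ee
where the last step uses $Q_W\gamma\ge14\gamma_0$.

Each emission removes a fraction $x>1.6\times10^{-3}$ of the energy, so the energy-loss length is below 50 kpc at all energies above 160 EeV. These cosmic rays are extragalactic \cite{AugerDipole}, and even 1 Mpc would cost a factor $e^{20}$ in energy. A proton primary is excluded by (\ref{rate}). Whatever the primary is, up to iron, we conclude that
\be\label{nuc}
|\tilde\alpha|<2.7\times10^{-28}\GeV^{-1}.
\ee
This is still $2\times10^5$ times stronger than the electron limit.

We can now return to the parameters of \cite{AABP}. For $n_0=1$ and $M_*=10^{19}$ GeV, Eq.~(\ref{main}) gives
\be
|\eta|<7.2\times10^{-10},\qquad|v_\nu-1|<2.5\times10^{-27}\Big(\frac{E_\nu}{17\GeV}\Big).
\ee
The photon coupling $\xi$ of that model does not enter our process. We thus bound $\eta$ itself rather than $\eta-\xi$, and exclude $\eta\sim10^{-4}$ by five orders of magnitude.

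It was also suggested in \cite{AABP} that a background much stronger on the Earth than in space would avoid astrophysical limits. But (\ref{rate}) applies to the LHC as well. Under (\ref{hyp}) its 6.8 TeV protons would live less than 25 s, whereas they are stored for hours. Hence
\be
|\tilde\alpha_{\rm Earth}|<6.2\times10^{-12}\GeV^{-1},
\ee
which is $10^5$ times smaller than the fitted slope. Passing to the rest frame of the proton does not forbid the decay: in that frame $n^\mu$ is boosted and the slow particle has negative energy.

The background need not be time-like. For general $n^\mu$, Eq.~(\ref{disp}) holds to first order with $\tilde\alpha(\hat k)=\tilde g(n_0-\vec n\cdot\hat k)^3$. This is a special case of the oscillation-free dimension-5 term $\tilde\alpha(\hat k)=\sum_{j\le3,\,m}a_{jm}Y_{jm}(\hat k)$, which has sixteen real coefficients \cite{KM}. The decay products lie in a cone of angle $O(\sqrt{ak})$, and the length (\ref{rate}) is far below the Galactic gyroradius. So (\ref{main}) holds separately along each arrival direction.

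Assume, as the near isotropy of the flux indicates, that protons above 3 EeV arrive within $20^\circ$ of every direction. On a great circle $\tilde\alpha$ is a trigonometric polynomial of degree at most three. By M.~Riesz's lemma \cite{BE}, the modulus of such a polynomial at an angle $\theta\le30^\circ$ from its point of maximum modulus is at least $\cos3\theta$ times that maximum. Therefore $\max|\tilde\alpha|$ is less than twice the bound (\ref{main}), and Parseval's identity limits all sixteen coefficients at once:
\be
\Big(\sum_{jm}|a_{jm}|^2\Big)^{1/2}\le\sqrt{4\pi}\,\max|\tilde\alpha|<6\times10^{-28}\GeV^{-1}.
\ee

The calculation also covers the neighboring dimensions. In the notation of \cite{BCCGR}, let the slow species have $\omega=k-|\eta_\ell|k^{\ell+1}/2M_P^\ell$, with $M_P=1.22\times10^{19}$ GeV and operator dimension $\ell+4$. Then $|\eta_1|=2aM_P$. For $\ell=0,2$ we take the subluminal sign, so that both species are slow. In (\ref{s}) and (\ref{rhoL}) we now have $\mu^2=|\eta_\ell|k^{\ell+2}/M_P^\ell$, and $2z-1$ is replaced by $z^{\ell+1}+(1-z)^{\ell+1}$.

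For $\ell=0$ this replacement only increases $\rho_>$. For $\ell=2$ the new function is at least $1-3(1-z)$, and the substitution $1-z=\frac23(1-z')$ shows that $\rho_>$ is at least $2/3$ of (\ref{rhoL}). Thus (\ref{rate}) holds, up to this factor, whenever $\mu^2\ge\bar\mu^2$ throughout (\ref{win}). That excludes $|\eta_0|\ge2.42\,m^2/E_p^2$ and $|\eta_2|\ge9.8\,m^2M_P^2/E_p^4$. For $E_p=3$ EeV the upper limits are:
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
 & $|\eta_0|$ (subluminal) & $|\eta_1|$ (either sign) & $|\eta_2|$ (subluminal)\\
\hline
PeV electrons \cite{BCCGR} & $5.8\times10^{-18}$ & $1.4\times10^{-3}$ & $1.3\times10^{11}$\\
$p\to ne^+\nu$, estimate at 100 EeV \cite{Altschul,DKM} & $\sim2\times10^{-11}$ & -- & $\sim3\times10^{5}$\\
This work & $2.4\times10^{-19}$ & $1.8\times10^{-9}$ & $16$\\
\hline\hline
\end{tabular}
\end{center}

Two qualifications remain. First, Lorentz violation of comparable size in the hadrons could shift or close the threshold (\ref{thr}), just as Lorentz violation in the electron could for \cite{BCCGR}. Second, if KM3-230213A were shown to belong to the fast species, its limit $a<4.5\times10^{-31}\GeV^{-1}$ \cite{Satunin} would be stronger than (\ref{main}). A single primary identified as a proton above 17 EeV would pass that value too, with no assumption about the lepton number of any neutrino.

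\begin{thebibliography}{99}
\bibitem{MP} R. C. Myers and M. Pospelov, Phys. Rev. Lett. {\bf 90}, 211601 (2003).
\bibitem{AABP} C. A. G. Almeida, M. A. Anacleto, F. A. Brito and E. Passos, {\it Superluminal neutrinos from Lorentz-violating dimension-5 operators}, arXiv preprint (November 2011).
\bibitem{OPERA} T. Adam {\it et al.} (OPERA Collaboration), JHEP {\bf 10} (2012) 093.
\bibitem{CG} A. G. Cohen and S. L. Glashow, Phys. Rev. Lett. {\bf 107}, 181803 (2011).
\bibitem{Stecker} F. W. Stecker, S. T. Scully, S. Liberati and D. Mattingly, Phys. Rev. D {\bf 91}, 045009 (2015).
\bibitem{Carmona23} J. M. Carmona, J. L. Cort\'es, J. J. Relancio and M. A. Reyes, Phys. Rev. D {\bf 107}, 043001 (2023).
\bibitem{Satunin} P. Satunin, Eur. Phys. J. C {\bf 85}, 545 (2025), arXiv:2502.09548.
\bibitem{Carmona26} J. M. Carmona, J. L. Cort\'es and M. A. Reyes, JCAP {\bf 03} (2026) 023, arXiv:2512.08523.
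\bibitem{BCCGR} M. Bustamante, J. M. Carmona, J. L. Cort\'es, A. Gkioni and M. A. Reyes, {\it Electron stability constrains neutrino time delays}, arXiv:2607.01339.
\bibitem{Chodos} A. Chodos, V. A. Kosteleck\'y, R. Potting and E. Gates, Mod. Phys. Lett. A {\bf 7}, 467 (1992).
\bibitem{ColemanGlashow} S. Coleman and S. L. Glashow, Phys. Rev. D {\bf 59}, 116008 (1999).
\bibitem{Altschul} B. Altschul, J. Phys. Conf. Ser. {\bf 173}, 012003 (2009).
\bibitem{DKM} J. S. D\'\i az, V. A. Kosteleck\'y and M. Mewes, Phys. Rev. D {\bf 89}, 043005 (2014), arXiv:1308.6344.
\bibitem{BL} F. Bezrukov and H. M. Lee, Phys. Rev. D {\bf 85}, 031901 (2012).
\bibitem{Budnev} V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo, Phys. Rep. {\bf 15}, 181 (1975).
\bibitem{LS} C. H. Llewellyn Smith, Phys. Rep. {\bf 3}, 261 (1972).
\bibitem{FF} C. F. Perdrisat, V. Punjabi and M. Vanderhaeghen, Prog. Part. Nucl. Phys. {\bf 59}, 694 (2007); V. Bernard, L. Elouadrhiri and U.-G. Mei{\ss}ner, J. Phys. G {\bf 28}, R1 (2002).
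\bibitem{AugerComp} A. Aab {\it et al.} (Pierre Auger Collaboration), Phys. Rev. D {\bf 90}, 122006 (2014), arXiv:1409.5083.
\bibitem{Auger26} A. Abdul Halim {\it et al.} (Pierre Auger Collaboration), arXiv:2605.12598.
\bibitem{AugerCat} Pierre Auger Collaboration, Astrophys. J. Suppl. {\bf 264}, 50 (2023), arXiv:2211.16020.
\bibitem{Freedman} D. Z. Freedman, Phys. Rev. D {\bf 9}, 1389 (1974).
\bibitem{TA} Telescope Array Collaboration, Science {\bf 382}, 903 (2023).
\bibitem{AugerDipole} A. Aab {\it et al.} (Pierre Auger Collaboration), Science {\bf 357}, 1266 (2017).
\bibitem{KM} V. A. Kosteleck\'y and M. Mewes, Phys. Rev. D {\bf 85}, 096005 (2012).
\bibitem{BE} P. Borwein and T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities} (Springer, New York, 1995), Sec.~5.1.
\end{thebibliography}

\end{document}
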